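# A formula for a faithful highly transitive action of a surface group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitroser proved that the fundamental group of a closed orientable surface of genus at least 2 has a faithful, highly transitive action on a countably infinite set. We write down such an action. It is the left regular action with one generator composed with an explicit involution. The verification takes under a page, treats all genera at once, and uses only the standard presentation and the uniqueness of reduced words in a free group.

## 1. Introduction

An action on an infinite set is *highly transitive* if, for every $r\ge 1$, it is transitive on ordered $r$-tuples of distinct points. Equivalently, every bijection between two finite subsets is induced by a group element.

**Theorem (Kitroser [9]).** *The fundamental group of a closed orientable surface of genus $g\ge 2$ has a faithful, highly transitive action on a countably infinite set. Equivalently, it is isomorphic to a subgroup of $\operatorname{Sym}(\mathbb Z)$ that is dense for the topology of pointwise convergence.*

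### Previous proofs

The corresponding result for nonabelian free groups is due to McDonough [10]. Dixon [4] reproved it by Baire category.

Kitroser first uses Baire category to construct dense free subgroups of $\operatorname{Sym}(\mathbb Z)$ in which prescribed cyclic subgroups are not discrete. A second category argument then gives the surface groups. That argument rests on the eventual faithfulness of certain sequences of maps to free groups, due to Breuillard, Gelander, Souto and Storm [2] in even genus and to Barlev and Gelander [1] in odd genus.

The theorem has since been generalized in several directions:

- to hyperbolic groups, by Chaynikov [3];
- to acylindrically hyperbolic groups, by Hull and Osin [8];
- to groups acting on trees, by Fima, Moon and Stalder [6] and by Fima, Le Maître, Moon and Stalder [5];
- to subgroups of $\mathrm{SL}_2$ over local fields, by Gelander, Glasner and Soifer [7].

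Each of these holds under suitable nondegeneracy assumptions.

The simplest earlier proof I know is that of Fima, Moon and Stalder [6, Example 5.1]. It splits the surface group over a cyclic subgroup and needs this subgroup to be *highly core-free* in the factors. That property is derived from malnormality and B. H. Neumann's covering lemma [6, Lemmas 1.3 and 1.7, Example 1.8]. Two density arguments in a Polish space of actions on $\Gamma\times\mathbb N$ follow, one for high transitivity and one for faithfulness [6, Lemma 3.1 and Theorem 3.2]. Baire's theorem finishes the proof.

### What is new

The contribution of this note is the proof. It keeps two known ideas.

- An action can be deformed by a permutation that commutes with a simple closed curve [2, 9].
- Exchanging cosets of a subgroup can force a chosen word to induce a chosen finite map [6, proof of Lemma 2.1].

It replaces the rest of the earlier arguments by two observations about a single homomorphism to a free group.

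1. **All the exchanges can be made at once, by formula (2) below.** Each exchanged point carries a label that can be read from its image in the free group, so the exchanges cannot conflict. This replaces core-freeness, malnormality, Neumann's lemma and Baire's theorem. No successive approximation of the action is needed either.
2. **The same formula gives faithfulness.** All exchanged points lie on the positive side of a homomorphism to $\mathbb Z$. On the negative side the regular action is unchanged.

No result from the works cited above is used in the proof.

## 2. The proof

### Notation

Write $[u,v]=uvu^{-1}v^{-1}$ and

$$
\Gamma=\langle a_1,b_1,\dots,a_g,b_g \mid [a_1,b_1]\cdots[a_g,b_g]\rangle,
\qquad a=a_1,\quad b=b_1,\quad s=a_2 .
$$

Let $|x|$ be the word length of $x\in\Gamma$ in these generators. Let $\lambda(x)\in\operatorname{Sym}(\Gamma)$ be left multiplication by $x$. Permutations act on the left.

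Let $\varphi$ be the homomorphism from $\Gamma$ to the free group on $a,s$ that sends $a\mapsto a$, $s\mapsto s$ and all other generators to $1$. It is well defined because it kills every $b_i$. It is onto, so $\Gamma$ is countably infinite. Let $h(x)$ be the exponent sum of $s$ in $\varphi(x)$. Both $|h(x)|$ and the length of the reduced word $\varphi(x)$ are at most $|x|$.

There are countably many injective maps from finite subsets of $\Gamma$ to $\Gamma$. List them as $f_n\colon D_n\to\Gamma$ for $n\ge1$. By padding the list with copies of the empty map, we may assume that

$$
|x|<n\quad\text{and}\quad |f_n(x)|<n\qquad\text{for all }x\in D_n. \tag{1}
$$

### The action

Let $\pi$ be the involution of the set $\Gamma$ that exchanges

$$
\boxed{\;a^k\,s^n a^{n}\,x\quad\longleftrightarrow\quad a^k\,b^{-1}s^n a^{-n}\,f_n(x)\;}
\qquad (k\in\mathbb Z,\ n\ge 1,\ x\in D_n) \tag{2}
$$

and fixes all other points. Put

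$$
\rho(b)=\lambda(b)\,\pi,\qquad \rho(c)=\lambda(c)\ \text{ for every generator } c\ne b .
$$

We check that $\rho$ is a faithful, highly transitive action of $\Gamma$ on the set $\Gamma$.

**Step 1: $\pi$ is well defined.** We must show that no point occurs twice in (2). By (1), the words $\varphi(x)$ and $\varphi(f_n(x))$ are too short to cancel all of $a^{\pm n}$. So the images under $\varphi$ of the left and right sides of (2), written as reduced words, begin respectively with

$$
a^k s^n a\qquad\text{and}\qquad a^k s^n a^{-1}.
$$

Hence a point occurring in (2) determines $k$, $n$ and the side on which it occurs. Cancelling the known left factor in $\Gamma$ recovers $x$ or $f_n(x)$. Since $f_n$ is injective, it recovers $x$ in both cases.

**Step 2: $\rho$ is an action.** The permutation $\lambda(a)$ replaces $k$ by $k+1$ on both sides of (2). It therefore preserves the set of remaining points and commutes with $\pi$. Thus

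$$
[\rho(a),\rho(b)]
=\lambda(a)\lambda(b)\,\pi\lambda(a)^{-1}\pi^{-1}\,\lambda(b)^{-1}
=[\lambda(a),\lambda(b)].
$$

The other commutators in the relator do not involve $b$. So the relation holds, and $\rho$ extends to a homomorphism $\Gamma\to\operatorname{Sym}(\Gamma)$.

**Step 3: $\rho$ is highly transitive.** For $x\in D_n$, formula (2) with $k=0$ gives

$$
x\ \xrightarrow{\ \rho(s^na^n)\ }\ s^na^n x
\ \xrightarrow{\ \rho(b)\ }\ s^na^{-n}f_n(x)
\ \xrightarrow{\ \rho(a^ns^{-n})\ }\ f_n(x).
$$

So $\rho(a^ns^{-n}\,b\,s^na^n)$ extends $f_n$. Every bijection between finite subsets of $\Gamma$ is one of the $f_n$.

**Step 4: $\rho$ is faithful.** The values of $h$ on the two sides of (2) are $n+h(x)$ and $n+h(f_n(x))$. Both are positive by (1). So if $h(z)\le0$, then $\pi$ fixes both $z$ and $b^{-1}z$, and therefore

$$
\rho(b)z=b\,\pi(z)=bz,\qquad \rho(b^{-1})z=\pi(b^{-1}z)=b^{-1}z .
$$

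Thus all generators and their inverses act by left multiplication at every point where $h\le0$.

Let $\gamma\neq1$, and write $\gamma=c_\ell\cdots c_1$, where each $c_j$ is a generator or the inverse of one. Take $z=s^{-\ell}$. For $0\le j\le \ell$ we have $h(c_j\cdots c_1z)\le j-\ell\le0$. Applying the letters one at a time gives

$$
\rho(\gamma)z=\gamma z\ne z .
$$

Hence $\rho$ is faithful and highly transitive.

Finally, identify the set $\Gamma$ with $\mathbb Z$ by any bijection. A basic open subset of $\operatorname{Sym}(\mathbb Z)$ consists of the permutations extending a given finite injection, so Step 3 says exactly that $\rho(\Gamma)$ is dense. $\blacksquare$

## 3. Further consequences of the formula

**High faithfulness.** The argument of Step 4 shows that $\rho(\gamma)z=\gamma z$ whenever $h(z)\le-|\gamma|$. So for any finite set of nontrivial elements, infinitely many points are moved by all of them. That is, the action is *highly faithful* in the sense of [5]. In addition, the subgroup generated by the $2g-1$ generators other than $b$ acts freely, since it acts by left multiplication.

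**Computability.** The word problem in $\Gamma$ is solvable by Dehn's algorithm, so the list $(f_n)$ can be chosen computable. To evaluate $\pi(z)$, read $k$, $n$ and the side from the reduced word $\varphi(z)$, cancel the corresponding left factor from $z$, and test whether the result lies in the finite set $D_n$ or $f_n(D_n)$, as appropriate. If it does, apply (2). If it does not, or if $\varphi(z)$ has no prefix of the required form, then $\pi(z)=z$. Hence the map $(\gamma,z)\mapsto\rho(\gamma)z$ is computable.

**Nonorientable surfaces.** The closed nonorientable surface of genus $m\ge4$ has fundamental group

$$
\langle a,b,s,t,c_5,\dots,c_m\mid [a,b]\,s^2t^2c_5^2\cdots c_m^2\rangle .
$$

Define $\varphi$ by $a\mapsto a$, $s\mapsto s$, $t\mapsto s^{-1}$, sending all other generators to $1$. This kills the relator and $b$, and sends each generator to a word of length at most one. The letter $b$ occurs in the relator only in $[a,b]$. Steps 1–4 therefore apply word for word, and formula (2) gives a faithful, highly transitive action of these groups too.

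## References

Statement numbers in [6] refer to the arXiv version.

[1] J. Barlev and T. Gelander, *Compactifications and algebraic completions of limit groups*, arXiv:0904.3771.

[2] E. Breuillard, T. Gelander, J. Souto and P. Storm, *Dense embeddings of surface groups*, Geom. Topol. **10** (2006), 1373–1389.

[3] V. Chaynikov, *Properties of hyperbolic groups: free normal subgroups, quasiconvex subgroups and actions of maximal growth*, Ph.D. thesis, Vanderbilt University, 2012.

[4] J. D. Dixon, *Most finitely generated permutation groups are free*, Bull. London Math. Soc. **22** (1990), 222–226.

[5] P. Fima, F. Le Maître, S. Moon and Y. Stalder, *A characterization of high transitivity for groups acting on trees*, Discrete Analysis 2022:8, 63 pp.; arXiv:2003.11116.

[6] P. Fima, S. Moon and Y. Stalder, *Highly transitive actions of groups acting on trees*, Proc. Amer. Math. Soc. **143** (2015), 5083–5095; arXiv:1304.4011.

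[7] T. Gelander, Y. Glasner and G. Soifer, *Maximal subgroups of countable groups, a survey*, arXiv:1909.09361.

[8] M. Hull and D. Osin, *Transitivity degrees of countable groups and acylindrical hyperbolicity*, Israel J. Math. **216** (2016), 307–353; arXiv:1501.04182.

[9] D. Kitroser, *Highly-transitive actions of surface groups*, Proc. Amer. Math. Soc. **140** (2012), 3365–3375; arXiv:0911.2408.

[10] T. P. McDonough, *A permutation representation of a free group*, Quart. J. Math. Oxford Ser. (2) **28** (1977), 353–356.
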